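\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mn{\medskip\noindent}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}

\begin{document}

\title{The Ziff--Gulari--Barshad model with slow reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Ziff--Gulari--Barshad model of a catalyst, carbon monoxide lands on vacant sites of $\ZZ^d$ at rate 1, oxygen lands on vacant pairs of neighbors at rate $q$, and adjacent CO and O react at rate $r$, leaving two vacancies. Simulations show a reactive phase in which neither species covers the lattice, but existing proofs need either rapid stirring or large molecules with long range reactions. We show that for small $r$ the model is a perturbation of the voter model. We use this to prove that the nearest neighbor model, with no stirring, has a reactive phase in every dimension $d\ge 3$, and that the window of values of $q$ for which this happens has width of exact order $r$. In $d=2$ we reach the same conclusions with arbitrarily small stirring rates. The planar model with no stirring remains open.
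\end{abstract}

\section{Introduction}

In the monomer-dimer model, the state at time $t$ is $\xi_t:\ZZ^d\to\{0,1,2\}$, where 0 is a vacant site, 1 is a carbon monoxide molecule, and 2 is an oxygen atom. An edge is a pair of nearest neighbors. The dynamics are as follows.
\begin{itemize}
\item A vacant site becomes a 1 at rate 1.
\item An edge with two vacant ends becomes 22 at rate $q$.
\item An edge that joins a 1 to a 2 becomes 00 at rate $r$.
\item The values at the two ends of an edge are exchanged at rate $\nu\ge 0$.
\end{itemize}
The last transition, called stirring, is not part of the original model. The configurations $\equiv 1$ and $\equiv 2$ are absorbing, and in them the catalyst is said to be poisoned. We say that \emph{coexistence} occurs if some translation invariant stationary distribution is concentrated on configurations with infinitely many 1's and infinitely many 2's.

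Ziff, Gulari, and Barshad \cite{ZGB} simulated the case $d=2$, $r=\infty$, $\nu=0$ in 1986. They found an interval of adsorption rates in which there is coexistence. It ends in a continuous transition on the oxygen side and a discontinuous one on the CO side. Proving that this phase exists is one of the open problems in Durrett's Wald lectures \cite{Wald}. For the behavior at finite $r$, see the physics papers \cite{CTR,EM}.

We know of two rigorous approaches to coexistence, and both change the model. Durrett and Swindle \cite{DS} let the stirring rate tend to infinity. Bramson and Neuhauser \cite{BN} replaced the dimer by an $N\times N$ square with $N$ large, and took the range of the reaction to be larger still. Results on poisoning can be found in \cite{DS} and, for two kinds of monomers, in \cite{GS}. To our knowledge, coexistence with $\nu=0$ has not been proved for any choice of $d$, $q$, and $r$.

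We will prove it when $d\ge3$ and $r$ is small. Mean field theory gives no hint of this. If sites were independent, the densities would satisfy
$$
du_1/dt=u_0-2dr\,u_1u_2,\qquad du_2/dt=2dq\,u_0^2-2dr\,u_1u_2,
$$
and these equations have no interior fixed point when $d^2qr<1$. They miss the fact that vacancies are born in adjacent pairs.

\subsection{Voter model perturbations}

From now on we speed up time by a factor $1/r$, so that the four rates are $1/r$, $q/r$, $1$, and $\lambda=\nu/r$. Let $\eta_t(x)=1$ if $\xi_t(x)=2$, and $\eta_t(x)=0$ otherwise. When $r$ is small and $\nu=0$, the two sites emptied by a reaction are usually refilled before anything else happens nearby. They become 22 with probability $q/(q+2)$, and otherwise they become 11, since oxygen cannot land on a single vacancy. If $q=2$, this is a step of the voter model. The link between slow surface reactions and voter models is known in physics, see \cite{EM,Kra}.

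Agarwal, Simper, and Durrett \cite{ASD} analyzed the $q$-voter model by moving it close to the voter model and applying the perturbation theory of Cox, Durrett, and Perkins \cite{CDP}. Over short times the perturbation can be ignored, so the system is locally in a voter equilibrium. The density then has a polynomial drift, whose shape they found by classifying the ways in which a few random walks can coalesce. We follow that plan. Here the perturbation comes from reactions that occur next to a vacancy that has not yet been filled. Short-lived extra states play a similar role in the latent voter model \cite{HD}.

We let $r\to0$ in one of two cases:
\begin{itemize}
\item[(A)] $d\ge3$ and $\nu=0$.
\item[(B)] $d=2$ and $r\log(1/r)\ll\nu\le r^{3/4}$.
\end{itemize}
Here $a\ll b$ means $a/b\to0$. In both cases we suppose that, for some $\theta\in\RR$,
\beq
q=2+2(2d-1)\nu-4\theta r+o(r).
\label{qdef}
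\eeq

To write down the perturbation, let $J_e=1$ if the edge $e$ joins a 1 to a 2, and $J_e=0$ otherwise. Let $N(e)$ be the set of sites outside $e$ that have a neighbor in $e$. If an edge $f$ is disjoint from $e$ and meets $N(e)$, then the four sites form a path or a square. Let $\cP(e)$ and $\cC(e)$ be the sets of edges $f$ of these two kinds, and define
\beq
K_e=-\theta+\frac3{28}\sum_{z\in N(e)}\eta(z)+\frac9{70}\sum_{f\in\cP(e)}J_f+\frac13\sum_{f\in\cC(e)}J_f .
\label{Kdef}
\eeq
Let $H_x$ be the sum of $J_eK_e$ over the $d$ edges $e=\{x,x+e_i\}$. A configuration without vacancies is identified with its $\eta$.

\subsection{PDE limit}

In case (A), let $\langle\ \rangle_u$ be expectation in the voter equilibrium with density $u$. In case (B), let it be expectation in product measure with density $u$. Put
$$
\phi(u)=\langle H_0\rangle_u,\qquad D=\lambda+1/2,\qquad \ell=(D/r)^{1/2}.
$$

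\begin{theorem}\label{hydro}
Assume \eqref{qdef} and (A) or (B). Suppose $\xi_0$ has no vacancies, and let $U$ solve
\beq
\frac{\partial U}{\partial t}=\Delta U+\phi(U)
\label{PDE}
\eeq
with $U(0,z)=\eta_0(\lfloor\ell z\rfloor)$. Fix $T>0$ and a cube $Q\subset\RR^d$. As $r\to0$, the fraction of sites of $\ell Q$ in state 2 at time $T/r$, minus the average of $U(T,\cdot)$ over $Q$, tends to 0 in probability.
\end{theorem}

\begin{theorem}\label{shape}
There are constants $\gamma>0$, $a_0\ge0$, and $a_1,a_2>0$, which depend only on $d$, so that
$$
\phi(u)=d\,u(1-u)\,[\,a_1u+a_2u(1-u)-\kappa\,],\qquad \kappa=2\gamma\theta-a_0,
$$
and
\beq
a_2>\tfrac52\,a_1 .
\label{key}
\eeq
In case (B) we have $\gamma=1$, $a_0=0$, $a_1=9/7$, and $a_2=148/15$.
\end{theorem}

To see why \eqref{key} matters, let
$$
\kappa_*=\sup_{0<u\le1}\frac{\int_0^u v(1-v)[a_1v+a_2v(1-v)]\,dv}{\int_0^u v(1-v)\,dv}.
$$
Taking $u=1$ gives $\kappa_*\ge a_1/2+a_2/5$, and \eqref{key} says that this exceeds $a_1$. Suppose $a_1<\kappa<\kappa_*$. Then the concave quadratic in Theorem \ref{shape} is negative at 0 and 1, and has two roots $0<u_-<u_+<1$.
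\begin{itemize}
\item Since $\kappa>a_1$, we have $\phi'(1)>0$. The state $u=1$ is unstable, so $u_+$ invades a region poisoned by oxygen.
\item Since $\kappa<\kappa_*$, the maximum of $\int_0^u\phi$ is positive, and it is attained at $u_+$. So $u_+$ invades a region poisoned by CO, even though $u=0$ is locally stable.
\end{itemize}

\subsection{Coexistence}

Let $\theta_1=(a_0+a_1)/(2\gamma)$ and $\theta_2=(a_0+\kappa_*)/(2\gamma)$. We have just seen that $\theta_1<\theta_2$. Our main result is

\begin{theorem}\label{coex}
Assume \eqref{qdef} with $\theta_1<\theta<\theta_2$, and (A) or (B). If $r$ is small, then there is coexistence. The stationary distributions can be chosen so that the density of 2's tends to $u_+$ as $r\to0$.
\end{theorem}

For example, in $d=2$ there is coexistence for all small $\nu>0$ when $r=\nu^{4/3}$ and $q=2+6\nu-4r$. As $\theta\downarrow\theta_1$ we have $u_+\to1$, while as $\theta\uparrow\theta_2$ it stays above $1/2$. This is consistent with the two kinds of transition seen in \cite{ZGB}.

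Because of the $o(r)$ in \eqref{qdef}, Theorem \ref{coex} holds uniformly on compact subsets of $(\theta_1,\theta_2)$. It therefore gives an interval of values of $q$ with length of order $r$. The next result shows that this is the right order.

\begin{theorem}\label{narrow}
There is a $C=C(d)$ so that if $r$ and $\nu$ are small and there is coexistence, then $|q-2-2(2d-1)\nu|\le C(r+\nu^2)$.
\end{theorem}

\noindent
We expect poisoning whenever $\theta\notin[\theta_1,\theta_2]$, but we have not proved that.

\mn
{\bf Outline of the proof of Theorem \ref{coex}.} The theorems of \cite{CDP} are for two states and a bounded perturbation, so we prove what we need directly.
\begin{itemize}
\item In Section \ref{sec:grep} we show that vacancies are rare, and that the limiting voter model reaches local equilibrium.
\item In Section \ref{sec:pde} we replace $\eta(x)$ by the probability that $x$ will hold oxygen once the current vacancies are filled. This removes the fast rates from the drift. A Gronwall argument then gives Theorem \ref{hydro}, in a form that allows arbitrary behavior outside a box.
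\item In Section \ref{sec:block} we use that form to show that the failure probabilities of distant boxes multiply, and we carry out a block construction.
\item In Section \ref{sec:cpert} we prove Theorem \ref{shape}. The delicate case of \eqref{key} is $d=3$, where we must compare the probabilities that three and that four random walks never meet.
\end{itemize}
Theorem \ref{narrow} is proved in Section \ref{sec:narrow}.

Our method does not reach the case $d=2$, $\nu=0$ of the original problem, and the calculation suggests a reason. The coefficient $a_1$ comes from three walks that avoid each other, and $a_2$ from four. In the plane these events have probabilities of order $(\log t)^{-3}$ and $(\log t)^{-6}$ up to time $t$, see \cite{CMP}, so the analogue of \eqref{key} should fail. This supports the tricritical point proposed in \cite{CTR}.

\mn
{\bf Conjecture.} {\it If $d=2$, $\nu=0$, and $r$ is small, then there is no $q$ for which coexistence occurs.}

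\section{Graphical representation, duality}\label{sec:grep}

\subsection{Construction in a box}

We build the process from independent Poisson processes of marks. Each site has CO marks at rate $1/r$. Each edge has oxygen marks at rate $q/r$, reaction marks at rate 1, and stirring marks at rate $\lambda$. At a mark, the corresponding transition is made if the configuration allows it.

We also need the process in a finite box $\Lambda$. A \emph{boundary rule} is a measurable function that assigns states to the sites outside $\Lambda$, given the time and the configuration in $\Lambda$. These states are used at marks on edges that leave $\Lambda$, and only the end in $\Lambda$ is updated.

In Sections \ref{sec:grep} and \ref{sec:pde} we take $\Lambda=[-R\ell,R\ell]^d\cap\ZZ^d$ with $1\le R\le\infty$, where $R=\infty$ is the process on $\ZZ^d$. All estimates are uniform in the initial state and the boundary rule. When we evaluate a function of the configuration, we put 1's outside $\Lambda$. We write $\cL$ for the generator and $\cF_t$ for the filtration. Note that $1/2\le D\le 2r^{-1/4}$ and $|q-2|\le CDr$.

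\subsection{Bounding the vacancies}

Let $Q_x=x+[-10,10]^d$. Let $\V_1(x)$ be the event that $Q_x$ contains a vacancy, $\V_2(x)$ that it contains two vacancies that are not neighbors, and $\V_3(x)$ that it contains at least five vacancies. Since $\ZZ^d$ has no triangles, off $\V_2(x)$ the vacant set in $Q_x$ is empty, a single site, or an edge. Let $\rho=3r\log(1/r)$.

\begin{lemma}\label{vac}
If $x$ is at distance more than 50 from $\Lambda^c$, then at any time $t\ge\rho$,
$$
P(\V_1(x))\le Cr,\qquad P(\V_2(x))\le CD\rho^2,\qquad P(\V_3(x))\le C\rho^3 .
$$
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the numbers of reaction and stirring marks in $x+[-30,30]^d$ during $[t-\rho,t]$. They are independent Poisson variables with means at most $C\rho$ and $CD\rho$. Trace each site of $Q_x$ backwards from time $t$ to time $t-\rho$ along the stirring marks. The CO marks on such a path form a Poisson process with rate $1/r$, and $e^{-\rho/r}=r^3$. So, outside an event of probability at most $Cr^3$, we have $N'\le10$ and every path carries a CO mark.

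In that case a path can end at a vacancy only if it is touched by a reaction mark after its last CO mark. This has probability at most $2dr$, which gives the first bound. Two vacancies that are not neighbors require $N\ge2$, or else $N\ge1$ and $N'\ge1$. Five vacancies require $N\ge3$.
\end{proof}

\subsection{Voter model}

Let $\cS_t$ be the semigroup of the process on $\{0,1\}^{\ZZ^d}$ in which each site copies each neighbor at rate $1/2$, and each edge is stirred at rate $\lambda$. For finite $A$, let $\Pi_A(\eta)=\prod_{x\in A}\eta(x)$. Duality, see Chapters V and VIII of \cite{Lig}, says that
$$
\cS_t\Pi_A(\eta)=E\,\Pi_{A_t}(\eta).
$$
Here $A_0=A$. The particles of $A_t$ are stirred at rate $\lambda$, jump to each neighbor at rate $1/2$, and coalesce when they meet. In case (A) we have $\langle\Pi_A\rangle_u=Eu^{n(A)}$, where $n(A)=\lim_t|A_t|$.

Let $p_s(x,y)$ and $P_s$ be the kernel and semigroup of the walk that crosses each edge at rate 1. We will use the standard bounds
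\beq
\begin{gathered}
p_s(x,y)\le C(1+s)^{-d/2},\qquad \|\nabla p_s\|_1\le C(1+s)^{-1/2},\\
\|\nabla p_s\|_2^2\le C(1+s)^{-1-d/2}.
\end{gathered}
\label{heat}
\eeq
Let $\tau$ be a large constant and $s_0=\tau/D$, so that one dual particle has kernel $p_\tau$ at time $s_0$.

\begin{lemma}\label{loceq}
As $r\to0$ and then $\tau\to\infty$,
$$
\cS_{s_0}H_y(\eta)-\phi(P_\tau\eta(y))\to0,\qquad
\cS_{s_0}(H_yH_{y'})-\cS_{s_0}H_y\cdot\cS_{s_0}H_{y'}\to0,
$$
uniformly in $\eta$, $y$, and $|y'-y|>\tau$.
\end{lemma}

\begin{proof}
Dual particles move a distance of order $\tau^{1/2}$ by time $s_0$. So with probability tending to 1, those that start near $y$ and those that start near $y'$ use disjoint sets of marks. This gives the second claim. For the first, it is enough to treat $\Pi_A$ for a fixed set $A$, with $y=0$.

In case (A), run the dual to time $\tau^{1/4}/D$. With probability tending to 1, there is no further coalescence and all of the particles are within $\tau^{1/4}$ of 0. From then on they can be coupled to independent walks. By the local central limit theorem, the law of each at time $s_0$ is within $o(1)$ of $p_\tau(0,\cdot)$ in total variation. Hence $\cS_{s_0}\Pi_A(\eta)=E(P_\tau\eta(0))^{n(A)}+o(1)$.

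In case (B) we have $s_0\to0$ and $\lambda s_0\to\tau$ as $r\to0$. So we may replace $A_{s_0}$ by $B_\tau$, where $B_t$ is rate 1 stirring started from $A$. Let $f_t=P_{\tau-t}\eta$. Differentiating $E\prod_{x\in B_t}f_t(x)$ gives
\beq
\prod_{x\in A}P_\tau\eta(x)-E\,\Pi_{B_\tau}(\eta)
=\int_0^\tau E\sum_{\{x,x'\}}(f_t(x)-f_t(x'))^2\prod_{z\in B_t\setminus\{x,x'\}}f_t(z)\,dt,
\label{stir}
\eeq
where the sum is over the edges contained in $B_t$. In particular the left side is nonnegative, which is Liggett's comparison inequality. Apply that inequality to two particles, with $\eta$ the indicator of an edge, and sum over edges. By \eqref{heat}, two given particles are adjacent at time $t$ with probability at most $C/(1+t)$. The squared gradient in \eqref{stir} is at most $C/(1+\tau-t)$, so the right side is at most $C\tau^{-1}\log\tau$. Finally, $P_\tau\eta(x)-P_\tau\eta(0)\to0$ for $x\in A$.
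\end{proof}

\section{Convergence to the PDE}\label{sec:pde}

\subsection{Correcting the density}\label{ss:corr}

A \emph{cluster} is a connected component of the vacant set. To \emph{fill} a cluster, we let CO land at rate 1 per site and oxygen at rate 2 per edge, with no other transitions, until no vacancy is left. If $x$ is occupied, let $\psi_x=\eta(x)$. If $x$ is in a cluster with at most four sites, let $\psi_x$ be the probability that $x$ gets oxygen when the cluster is filled. Otherwise let $\psi_x=0$.

Let $\beta_n$ be the sum of $\psi$ over a cluster that is a path with $n$ sites, and let $\beta_\square$ be the sum over a square. Then $\beta_1=0$ and $\beta_2=1$. Considering the first molecule to land, we find
\begin{gather*}
\beta_3=\frac{2\beta_2+4\cdot2}{7}=\frac{10}7,\qquad
\beta_\square=\frac{4\beta_3+8\cdot3}{12}=\frac{52}{21},\\
\beta_4=\frac{2\beta_3+2\beta_2+4\cdot3+2\cdot2}{10}=\frac{73}{35}.
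\end{gather*}
A reaction removes one oxygen atom. So if no vacancy is adjacent to it, it does not change the sum of $\psi$. If it occurs next to one cluster, of size 1 or 2, then the sum increases by
\beq
\beta_3-1=\frac37,\qquad \beta_4-2=\frac3{35},\qquad\hbox{or}\qquad\beta_\square-2=\frac{10}{21},
\label{gains}
\eeq
according to the shape that is formed.

Let $I_y$ and $I_e$ be the indicators that the site $y$, or the edge $e$, is a cluster. Let
$$
\alpha_y=\frac37\sum_fJ_f,\qquad
\alpha_e=-4\theta+\frac3{35}\sum_{f\in\cP(e)}J_f+\frac{10}{21}\sum_{f\in\cC(e)}J_f,
$$
where the first sum is over edges that contain a neighbor of $y$ but not $y$. If $e=\{x,y\}$, let $\alpha_y^x$ be the value of $\alpha_y$ after a 1 is put at $x$. An edge $\{x,z\}$ then contributes $3\eta(z)/7$. Each $f\in\cP(e)$ appears in one of $\alpha_y^x$ and $\alpha_x^y$, and each $f\in\cC(e)$ appears in both. Comparing with \eqref{Kdef}, we see that
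\beq
4K_e=\alpha_e+\alpha_y^x+\alpha_x^y .
\label{Kid}
\eeq
This quantity does not depend on the states of $x$ and $y$. Our corrected density is
$$
\Psi_x=\psi_x+rI_x\alpha_x+r\sum_{e=\{x,x+e_i\}}I_eK_e .
$$
It is bounded and local, and it equals $\eta(x)$ when $x$ is occupied. Adding small terms to cancel a fast part of the generator is the perturbed test function method, see \cite{Kur}. We write $(g,\Psi)=\sum_xg(x)\Psi_x$, and $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$ for functions on $\ZZ^d$.

\begin{lemma}\label{drift}
Suppose $g$ is summable and vanishes within distance 100 of $\Lambda^c$. At any time $t\ge\rho$,
$$
E\big|\cL(g,\Psi)-D(\Delta g,\Psi)-r(g,H)\big|\le CDr\|\nabla g\|_1+o(r)\|g\|_1 .
$$
The expected rate of increase of the quadratic variation of $(g,\Psi)$ is at most $C(\|g\|_2^2+D\|\nabla g\|_2^2)$.
\end{lemma}

\begin{proof}
Let $g^*(x)$ and $g^\circ(x)$ be the maximum of $|g|$ and the oscillation of $g$ on $Q_x$. We write $\approx$ when two expressions differ by at most
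$$
C\sum_x\Big[\big(Dg^\circ(x)+o(1)g^*(x)\big)1_{\V_1(x)}+g^*(x)\big(D1_{\V_2(x)}+r^{-1}1_{\V_3(x)}\big)\Big].
$$
Since $D^2\rho^2+\rho^3/r=o(r)$, Lemma \ref{vac} shows that errors of this size are allowed. For $e=\{x,x+e_i\}$, put $g(e)=g(x)$.

\mn
{\bf Step 1.} We compute the contribution of each kind of transition to $\cL(g,\psi)$.

\emph{Adsorption.} If $q$ were 2, then clusters with at most four sites would contribute nothing, by the definition of $\psi$. So on these clusters only the excess rate $(q-2)/r=O(D)$ matters. Clusters of size 3 or 4 imply $\V_2$, and larger ones imply $\V_3$. When oxygen lands on a cluster of size 2, $\psi$ increases by $1/2$ at both sites. The contribution is therefore $\approx r^{-1}(q-2)\sum_eg(e)I_e$.

\emph{Stirring.} If stirring merely exchanged the values of $\psi$, it would contribute $\lambda(\Delta g,\psi)$. Off $\V_2$ it does exactly that, except when it moves just one end of a cluster of size 2. There are $2(2d-1)$ such moves. Each leaves two isolated vacancies, and so replaces two values $1/2$ by 0. The contribution is $\approx\lambda(\Delta g,\psi)-2(2d-1)\lambda\sum_eg(e)I_e$.

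\emph{Reaction.} Off $\V_1(x)$, the edge $f=\{x,y\}$ contributes exactly
$$
-\tfrac12(\psi_x-\psi_y)(g(x)-g(y)).
$$
Summed over all edges, these terms give $\frac12(\Delta g,\psi)$, and on $\V_1(x)$ the term for $f$ is an allowed error. On $\V_1(x)\setminus\V_2(x)$ the true contribution of $f$ is, up to $Cg^\circ(x)$, equal to $g(x)J_f$ times the change in the sum of $\psi$. That change is 0 or is given by \eqref{gains}.

By \eqref{qdef} we have $r^{-1}(q-2)-2(2d-1)\lambda=-4\theta+o(1)$. Adding the three parts,
\beq
\cL(g,\psi)\approx D(\Delta g,\psi)+\sum_yg(y)I_y\alpha_y+\sum_eg(e)I_e\alpha_e .
\label{step1}
\eeq

\mn
{\bf Step 2.} The other terms in $\Psi$ carry a factor $r$. Reaction and stirring near a vacancy change them at rate $O(Dr)=o(1)$, and adsorption on $\V_2$ changes them at rate $O(1)$. Both are allowed errors. There remain three kinds of transition.
\begin{itemize}
\item A reaction on $e$, away from vacancies, makes $e$ a cluster.
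\item A cluster $e=\{x,y\}$ is hit by a molecule at rate $(q+2)/r$. It becomes each of $\{x\}$ and $\{y\}$ at rate $1/r$.
\item A cluster $\{y\}$ is filled at rate $1/r$.
\end{itemize}
Since $q+2\to4$, it follows that
\begin{align*}
r\cL\sum_yg(y)I_y\alpha_y&\approx-\sum_yg(y)I_y\alpha_y+\sum_{e=\{x,y\}}g(e)I_e(\alpha_y^x+\alpha_x^y),\\
r\cL\sum_eg(e)I_eK_e&\approx-4\sum_eg(e)I_eK_e+r\sum_eg(e)J_eK_e .
\end{align*}
Add these to \eqref{step1}. By \eqref{Kid}, all terms that contain $I_y$ or $I_e$ cancel. Since $D(\Delta g,\psi)\approx D(\Delta g,\Psi)$, the first claim follows.

\mn
{\bf Step 3.} A transition at $x$ changes $(g,\Psi)$ by at most $Cg^*(x)$, and a stirring move off $\V_1(x)$ changes it by at most $g^\circ(x)$. Reactions occur at rate at most 1 per edge. All other transitions require $\V_1(x)$ and have rate at most $C/r$. Since $P(\V_1(x))\le Cr$, this gives the second claim.
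\end{proof}

\subsection{Ignoring the vacancies}

Next we show that over a time $s_0$ the process behaves like the voter model. This is the counterpart of Section 3.2 of \cite{ASD}.

\begin{lemma}\label{ignore}
Fix $n$ and $\tau$. As $r\to0$,
$$
E\big|E(\Pi_A(\eta_{s+s_0})\mid\cF_s)-\cS_{s_0}\Pi_A(\eta_s)\big|\to0,
$$
uniformly over $s\ge\rho$ and sets $A$ with $|A|\le n$ at distance at least $\ell/4$ from $\Lambda^c$.
\end{lemma}

\begin{proof}
Let $\Pi'_A(\xi)$ be the product of $\eta(x)$ over the occupied sites of $A$, multiplied by one factor for each cluster that meets $A$. The factor is $1/2$ if the cluster has size 2, and 0 otherwise. Let $\V_i(A)=\bigcup_{x\in A}\V_i(x)$, and let $\widehat\cL$ be the generator of the dual, which acts on the variable $A$.

Off $\V_1(A)$ we have $\Pi'_A=\Pi_A$. In that case a reaction has the same effect on $\Pi'_A$ as a voter step has on the mean of $\Pi_A$, so $\cL\Pi'_A=\widehat\cL\Pi'_A$. On $\V_1(A)\setminus\V_2(A)$ both sides are $O(D)$, because only the excess rate $(q-2)/r$ contributes to the adsorption term. They are always $O(1/r)$. By Lemma \ref{vac}, if $A$ is more than 50 from $\Lambda^c$, then
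$$
E|\cL\Pi'_A-\widehat\cL\Pi'_A|\le C(Dr+D\rho^2/r).
$$
Take the dual independent of the process, and apply Dynkin's formula to $\Pi'_{A_{s_0-t}}(\xi_{s+t})$, averaged over the dual, for $0\le t\le s_0$. The probability that a dual particle comes within 50 of $\Lambda^c$ is at most $C_\tau e^{-\ell/5}$. Since $Ds_0=\tau$, the quantity in the lemma is at most $C_\tau(r+\rho^2/r+r^{-1}e^{-\ell/5})$, which tends to 0.
\end{proof}

\subsection{Bounding the difference in the drifts}

Let $u(t,x)=P_\tau\eta_t(x)$ and $w(x)=1+|x|^2/\ell^2$. To allow for vacancies at time 0, let $\bar\eta(x)=\eta_0(x)$ if $x$ is occupied at time 0, and $\bar\eta(x)=\eta_\rho(x)$ if it is not. An occupied site changes only at a reaction or stirring mark, so $E|\bar\eta(x)-\eta_\rho(x)|\le CD\rho$.

Fix $T$ and $R$. We call a random variable that depends on $t$ and $x$ \emph{negligible} if its expected absolute value tends to 0 as $r\to0$ and then $\tau\to\infty$, uniformly in $t\le T/r$ and $x$. The next proof uses the heat kernel as a test function, as in \cite{MT}.

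\begin{lemma}\label{mild}
There is a $C$, which does not depend on $R$ or $\tau$, so that for $\rho+s_0\le t\le T/r$,
$$
\Big|u(t,x)-P_{\tau+D(t-\rho)}\bar\eta(x)-r\int_0^tP_{D(t-s)}[\phi(u(s,\cdot))](x)\,ds\Big|\le\frac{Cw(x)}R+Z(t,x),
$$
where $Z$ is negligible.
\end{lemma}

\begin{proof}
Let $\chi:\RR^d\to[0,1]$ be smooth, equal to 1 on $[-1/4,1/4]^d$, and equal to 0 off $[-1/2,1/2]^d$. Put
$$
\sigma=\tau+D(t-s),\qquad g_s(y)=\chi\big(y/(R\ell)\big)\,p_\sigma(x,y).
$$
Dynkin's formula gives
\begin{multline}
(g_t,\Psi(\xi_t))-(g_\rho,\Psi(\xi_\rho))\\
=\int_\rho^t\big[(\partial_sg_s+D\Delta g_s,\Psi(\xi_s))+r(g_s,H(\xi_s))+\mathcal E_s\big]\,ds+M_t,
\label{dynkin}
\end{multline}
where $\mathcal E_s$ is the error in Lemma \ref{drift} and $M_t$ is the martingale term. We consider the terms in turn, using \eqref{heat} and $Dt\le T\ell^2$.

\mn
(i) We have $\|\partial_sg_s+D\Delta g_s\|_1\le CD(\sigma^{-1/2}(R\ell)^{-1}+(R\ell)^{-2})$. So the first term in the integral contributes at most $C/R$.

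\mn
(ii) Since $\|g_s\|_1\le1$ and $\|\nabla g_s\|_1\le C(\sigma^{-1/2}+\ell^{-1})$,
$$
\int_\rho^tE|\mathcal E_s|\,ds\le C(Dr)^{1/2}+o(1).
$$

\mn
(iii) The second part of Lemma \ref{drift} gives
$$
EM_t^2\le\frac CD\int_\tau^{\tau+T\ell^2}\sigma^{-d/2}\,d\sigma+C\int_\tau^\infty\sigma^{-1-d/2}\,d\sigma .
$$
This is at most $C\tau^{-1/2}$ in case (A), and at most $C\lambda^{-1}\log(1/r)+C/\tau$ in case (B). So $M_t$ is negligible.

\mn
(iv) For $s\ge\rho+s_0$, let $X_y=H_y(\xi_s)-\phi(u(s-s_0,y))$. Off $\V_1(y)$ we have $H_y(\xi_s)=H_y(\eta_s)$. Both $H_y(\eta)$ and $H_y(\eta)H_{y'}(\eta)$ are linear combinations of boundedly many $\Pi_A$. Condition on $\cF_{s-s_0}$ and use Lemmas \ref{ignore} and \ref{loceq}. This shows that $EX_yX_{y'}\to0$, uniformly over $y,y'$ in the support of $g_s$ with $|y-y'|>\tau$. Hence
$$
E(g_s,X)^2\le o(1)+C\tau^d\sigma^{-d/2}.
$$
The last term tends to 0 with $r$ if $r(t-s)$ is bounded away from 0. Since $(g_s,X)$ is bounded, $r\int_{\rho+s_0}^t(g_s,X)\,ds$ is negligible.

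\medskip
In \eqref{dynkin} we may therefore replace $H_y(\xi_s)$ by $\phi(u(s-s_0,y))$. By Lemma \ref{vac} we may also replace $\Psi(\xi_t)$ by $\eta_t$ and $\Psi(\xi_\rho)$ by $\bar\eta$. By Chebyshev's inequality, removing the cutoff $\chi$ from the three remaining terms costs at most $Cw(x)/R^2$. Finally we change variables from $s$ to $s-s_0$, which turns $\sigma$ into $D(t-s)$. Restoring the ends of the time interval costs $Cr(\rho+s_0)$.
\end{proof}

\subsection{Final details}

Let $U$ solve \eqref{PDE} with $U(0,z)=\bar\eta(\lfloor\ell z\rfloor)$. Since $\phi(0)=\phi(1)=0$, we have $0\le U\le1$. Theorem \ref{hydro} is the case $R=\infty$ of the next result.

\begin{lemma}\label{boxlim}
Fix $0<T_0\le T$ and $M<\infty$. There is a $C_1$ so that the following holds for all $R\in[1,\infty]$, $a>0$, and $\delta>0$. With probability tending to 1 as $r\to0$, the fraction of sites of $\ell Q$ in state 2 at time $t$ is within $\delta+C_1/R$ of the average of $U(rt,\cdot)$ over $Q$. The convergence is uniform over initial states, boundary rules, $rt\in[T_0,T]$, and cubes $Q\subset[-M,M]^d$ of side $a$.
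\end{lemma}

\begin{proof}
Let $v(t,x)=U(rt,x/\ell)$ and fix $0<t_0<T_0$. Write \eqref{PDE} in integral form. The function $U(s,\cdot)$ has Lipschitz constant at most $Cs^{-1/2}$ for $s\le T$, and by the local central limit theorem the rescaled walk kernel converges to the Gaussian kernel in $L^1$. So $v$ satisfies the equation in Lemma \ref{mild} with an error that tends to 0 with $r$, uniformly in $x$, $\bar\eta$, and $rt\in[t_0,T]$.

Let $Y=|u-v|\le1$, and let $K$ be the Lipschitz constant of $\phi$ on $[0,1]$. For all $t\le T/r$ we then have
$$
Y(t,x)\le\frac{Cw(x)}R+Z'(t,x)+1_{\{rt<t_0\}}+Kr\int_0^tP_{D(t-s)}[Y(s,\cdot)](x)\,ds,
$$
where $Z'\ge0$ is negligible. Since $P_\sigma w\le(1+2dT)w$ for $\sigma\le T\ell^2$, the function
$$
b(t,x)=CR^{-1}e^{K(1+2dT)rt}w(x)
$$
satisfies $Cw/R+Kr\int_0^tP_{D(t-s)}b\,ds\le b$. So $m(t)=\sup_xE(Y-b)^+(t,x)$ has
$$
m(t)\le o(1)+1_{\{rt<t_0\}}+Kr\int_0^tm(s)\,ds .
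$$
Gronwall's inequality gives $m(t)\le(o(1)+Kt_0)e^{KT}$ for $rt\ge t_0$. As $t_0$ is arbitrary, $(Y-b)^+$ is negligible for $rt\ge T_0$.

Now average over $\ell Q$. The averages of $u(t,\cdot)$ and $\eta_t$ differ by $O(\tau^{1/2}/(a\ell))$, and $b\le C_1/R$ on $\ell Q$. Markov's inequality completes the proof.
\end{proof}

\section{Block construction}\label{sec:block}

In this section we prove Theorem \ref{coex}, assuming Theorem \ref{shape}. Passing from a PDE limit to oriented percolation is the method of Durrett and Neuhauser \cite{DN}. Fix $\delta>0$ with $u_-<u_+-4\delta$ and $u_++4\delta<1$.

\subsection{Spreading in the PDE}

We use two results of Aronson and Weinberger \cite{AW}. Let $f$ be $C^1$ on $[0,b]$ with $f(0)=f(b)=0$, and let $0\le W\le b$ solve $\partial_tW=\Delta W+f(W)$ on $\RR^d$.
\begin{itemize}
\item[(a)] Suppose $f>0$ on $(0,b)$ and $f'(0)>0$. If $W(0,\cdot)$ is bounded away from 0 on some cube, then $W(t,\cdot)\to b$ uniformly on compact sets.
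\item[(b)] Suppose $f'(0)<0$, $f<0$ on $(0,c)$, $f>0$ on $(c,b)$, and $\int_0^bf>0$. For each $c'\in(c,b)$ there is an $L_0$ so that the same conclusion holds if $W(0,\cdot)\ge c'$ on $[-L_0,L_0]^d$.
\end{itemize}

\begin{lemma}\label{spread}
There are integers $L$ and $1/a$, and a time $T$, with the following property. Suppose $0\le U\le1$ solves \eqref{PDE}, and the average of $U(0,\cdot)$ is within $2\delta$ of $u_+$ on each of the cubes of side $a$ that tile $[-L,L]^d$. Then $|U(t,z)-u_+|\le\delta/4$ for all $t\ge T$ and $z\in[-4L,4L]^d$.
\end{lemma}

\begin{proof}
Take an integer $L_0$ from (b), with $f=\phi$, $b=u_+$, and $c'=u_+-4\delta$. Let $L=L_0+1$. Choose $t_1$ so small that $t_1\max|\phi|$, and the mass of the heat kernel at time $t_1$ outside $[-1,1]^d$, are both less than $\delta/2$. Then choose $a$ so small that replacing $U(0,\cdot)$ by its cube averages changes the solution of the heat equation at time $t_1$ by less than $\delta$. With these choices, $|U(t_1,\cdot)-u_+|\le4\delta$ on $[-L_0,L_0]^d$.

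By the comparison principle, after time $t_1$ the function $U$ lies between two solutions that do not depend on $U(0,\cdot)$. The lower one tends to $u_+$ by (b). The upper one tends to $u_+$ by (a), applied with $f(v)=-\phi(1-v)$ and $b=1-u_+$.
\end{proof}

\subsection{Decoupling the boxes}

We have no bound on the speed at which information travels that is useful on the scale $\ell$, so the events in our construction need not be finitely dependent. The next lemma, which is an application of dynamic programming, takes the place of that property.

\begin{lemma}\label{product}
Let $\Lambda_1,\dots,\Lambda_n$ be finite boxes, no two of which meet the same edge, and let $F_j\subset\{0,1,2\}^{\Lambda_j}$. Suppose that for every $j$ and every boundary rule, the process in $\Lambda_j$ started from $\xi_0|_{\Lambda_j}$ is in $F_j$ at time $t$ with probability at most $\epsilon$. Then the process on $\ZZ^d$ has
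$$
P\big(\xi_t|_{\Lambda_j}\in F_j\hbox{ for all }j\big)\le\epsilon^n .
$$
\end{lemma}

\begin{proof}
Let $\cL_j^\zeta$ be the generator in $\Lambda_j$ when the adjacent outside sites are in states $\zeta$. Let $V_j$ solve the finite system of Lipschitz ODEs
$$
\partial_sV_j(s,\xi)+\max_\zeta\cL_j^\zeta V_j(s,\xi)=0,\qquad V_j(t,\cdot)=1_{F_j}.
$$
Choosing the first maximizer in some fixed order defines a boundary rule, and under this rule $V_j(s,\xi_s)$ is a martingale. So $V_j\ge0$ and $V_j(0,\xi_0|_{\Lambda_j})\le\epsilon$.

For the process on $\ZZ^d$, each $V_j(s,\xi_s|_{\Lambda_j})$ has drift $\le0$, and no two of them jump at the same time. Their product is therefore a supermartingale, which gives the result.
\end{proof}

\subsection{Comparison with oriented percolation}

For $m\in\ZZ$, block $m$ is $2m\lfloor L\ell\rfloor e_1+[-L\ell,L\ell]^d$, divided into cubes of side $a\ell$. It is \emph{good} if in each cube the fraction of 2's is at least $u_+-\delta$ and the fraction of 1's is at least $1-u_+-\delta$.

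Take $C_1$ from Lemma \ref{boxlim} for the time interval $[T,3T]$ and $M=4L$. Fix a finite $R\ge5L$ with $C_1/R\le\delta/8$. If block 0 is good at time 0 and $r$ is small, then $\bar\eta(\lfloor\ell z\rfloor)$ satisfies the hypothesis of Lemma \ref{spread}. Combine this with Lemma \ref{boxlim}, and use Lemma \ref{vac} to bound the fraction of vacancies. We obtain $\epsilon(r)\to0$ so that

\mn
$(*)$ \emph{If block 0 is good at time 0 and $rt\in[T,3T]$, then blocks $-1$, $0$, and $1$ are all good at time $t$ with probability at least $1-\epsilon(r)$. This holds on $\ZZ^d$, and in $[-R\ell,R\ell]^d$ with any boundary rule.}

\medskip
Start the process on $\ZZ^d$ from a uniform shift of a fixed periodic configuration that has no vacancies and has a density of 2's within $\delta/2$ of $u_+$. This law is translation invariant, and for small $r$ all blocks are good.

For $n\ge0$ and $m+n$ even, call $(m,n)$ \emph{closed} if block $m$ is good at time $nT/r$ but one of the blocks $m\pm1$ is not good at time $(n+1)T/r$. Otherwise call it open. Fix an integer $k>R/L+1$. Any finite set $S$ of these sites has a subset of size at least $|S|/k$ on which $m$ is constant modulo $k$. Apply the Markov property, $(*)$, and Lemma \ref{product} to this subset, one level at a time. This gives
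\beq
P(\hbox{all sites of $S$ are closed})\le\epsilon(r)^{|S|/k}.
\label{peierls}
\eeq

If there is an oriented path of open sites from level 0 to $(0,2n)$, then by induction block 0 is good at time $2nT/r$. If there is none, then a contour separates $(0,2n)$ from level 0. There are at most $C^j$ contours of length $j$, and each requires at least $cj$ specified sites to be closed, where $c$ and $C$ are absolute constants. See Section 10 of \cite{OP}. By \eqref{peierls}, when $r$ is small the probability of this is at most $\delta$, for all $n$. One more use of $(*)$ gives
$$
P(\hbox{block 0 is good at time }t)\ge1-2\delta\qquad\hbox{for all }t\ge T/r .
$$

Let $\mu$ be a subsequential limit of the Ces\`aro averages of the law of $\xi_t$. It is translation invariant and stationary, and under $\mu$ block 0 is good with probability at least $1-2\delta$. Let $\Omega$ be the event that there are infinitely many 1's and infinitely many 2's. A good block contains both states, so translation invariance gives $\mu(\Omega)\ge1-2\delta$.

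A process that starts in $\Omega$ is almost surely in $\Omega$ at time $t$, because infinitely many sites of each type are not touched by any reaction or stirring mark. By stationarity, $\Omega^c$ is also preserved $\mu$-almost surely. Hence $\mu(\,\cdot\mid\Omega)$ is stationary and translation invariant. Its density of 2's is within $5\delta$ of $u_+$. Since $\delta$ can be taken arbitrarily small, this proves Theorem \ref{coex}.

\section{Width of the window}\label{sec:narrow}

To prove Theorem \ref{narrow}, we return to the original time scale. Let $\mu$ be a translation invariant stationary distribution with coexistence. Let $m_0$ be the density of vacancies, and let $m_{00}$ and $m_{12}$ be the numbers per site of edges of types 00 and 12. The densities of 1's and 2's do not change, so
\beq
m_0=rm_{12}=2qm_{00}.
\label{balance}
\eeq
These numbers are positive, since otherwise $\mu$ would be concentrated on the two absorbing states.

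Consider two sites that are not neighbors. The event that both are vacant ends at rate at least 2. It can begin only by a reaction or by stirring, and only if one of the two is already vacant. So its probability is at most $C(r+\nu)m_0$.

Next consider a path with three sites. The event that all are vacant ends at rate at least $2q$. It can begin by a reaction only if one of them is already vacant. It can begin by stirring only if two nearby sites that are not neighbors are vacant. So $q$ times its probability is at most $C(r+\nu^2)m_0$.

Finally we balance the vacant edges. Using the last two bounds, up to errors of size $C(r+\nu^2)m_0$ they are created at rate $rm_{12}$ and destroyed at rate $(2+q+2(2d-1)\nu)m_{00}$. With \eqref{balance} this gives
$$
2+q+2(2d-1)\nu=2q\,\big(1+O(r+\nu^2)\big),
$$
where the implied constant depends only on $d$. Solving for $q$ proves Theorem \ref{narrow}.

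\section{Computing the perturbation}\label{sec:cpert}

It remains to prove Theorem \ref{shape}. To sample the voter equilibrium on a finite set, we run coalescing random walks forever and give the resulting groups independent values, equal to 1 with probability $u$. Case (B) is covered by the convention that no walks coalesce. We write $p(x_1|\cdots|x_n)$ for the probability that $x_1,\dots,x_n$ are in different groups. Fix an edge $e=\{x,y\}$ and let $\gamma=p(x|y)$.

\subsection{The polynomial}

Listing the possible groupings, we have
\begin{align*}
\langle J_e\rangle_u&=2\gamma\,u(1-u),\\
\langle J_e\,\eta(z)\rangle_u&=u(1-u)\big[\gamma-p(x|y|z)+2p(x|y|z)\,u\big],\\
\langle J_eJ_f\rangle_u&=u(1-u)\big[2\pi_2(f)+\pi_3(f)+4\pi_4(f)\,u(1-u)\big].
\end{align*}
Here $\pi_j(f)$ is the probability that the four sites form $j$ groups and neither $e$ nor $f$ has both ends in one group. For three groups we used $u(1-u)^2+u^2(1-u)=u(1-u)$. Substituting into \eqref{Kdef} gives the formula in Theorem \ref{shape}, with
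\beq
a_1=\frac3{14}\sum_{z\in N(e)}p(x|y|z),\qquad
a_2=\frac{18}{35}\sum_{f\in\cP(e)}\pi_4(f)+\frac43\sum_{f\in\cC(e)}\pi_4(f).
\label{a1a2}
\eeq
The constant $a_0$ is the sum of the terms $\gamma-p(x|y|z)$ and $2\pi_2(f)+\pi_3(f)$, with the weights in \eqref{Kdef}.

\subsection{$d=2$}

Here $\gamma=1$, $a_0=0$, and all of the probabilities in \eqref{a1a2} equal 1. Since $|N(e)|=6$, $|\cP(e)|=14$, and $|\cC(e)|=2$, we get $a_1=9/7$ and $a_2=148/15$. These satisfy \eqref{key}.

\subsection{$d\ge4$}

We begin with two steps that are valid for all $d\ge3$. There are $(2d-1)^2$ self-avoiding paths $x,y,z,w$ that extend $x,y$. Give such a path weight $35/27$ if its sites form a square, and weight 1 otherwise. Let $\Sigma_4$ be the weighted sum of $p(x|y|z|w)$. Let $\Sigma_3$ be the sum of $p(x|y|z)$ over the $2d-1$ neighbors $z\ne x$ of $y$. By the symmetry between $x$ and $y$, \eqref{a1a2} says that $a_1=\frac37\Sigma_3$ and $a_2=\frac{36}{35}\Sigma_4$. So \eqref{key} is equivalent to
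\beq
\Sigma_4>\frac{25}{24}\,\Sigma_3 .
\label{goal}
\eeq

Let $h(z)$ be the probability that simple random walk started at $z$ ever visits 0, and let $h=h(e_1)$. The Green's function is $G(z)=h(z)/(1-h)$. For a finite set $A$, let $m(A)$ be the sum of $G(a-b)$ over the unordered pairs in $A$, and let $p(A)$ be the probability that no two of the walks started from $A$ coalesce.

\begin{lemma}\label{avoid}
Suppose $A$ has $n$ points and contains $j$ edges, and let $N=2dn-2j$. Then
$$
p(A)\ge\frac N{2dn}\,e^{2j/N}\,e^{-m(A)}\ge e^{-m(A)}.
$$
\end{lemma}

\begin{proof}
The first move of the walks is uniform over $2dn$ possibilities. Since $G$ is harmonic off 0, the changes in $m$ caused by these moves sum to 0, if a pair on the same site is counted as $G(0)$.

Let $\{a,b\}$ be an edge in $A$. The moves $a\to b$ and $b\to a$ each increase the term for this pair by $G(0)-G(e_1)=1$, and their effects on the other terms cancel. So the changes caused by the $N$ moves without coalescence sum to $-2j$. Writing $A'$ for the results of these $N$ moves, Jensen's inequality gives
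\beq
\frac1{2dn}\sum_{A'}e^{-m(A')}\ge\frac N{2dn}\,e^{2j/N}e^{-m(A)}\ge e^{-m(A)},
\label{subh}
\eeq
where the last step uses $e^{2j/N}\ge1+2j/N$.

Thus $e^{-m}$, set equal to 0 after the first coalescence, is a submartingale bounded by 1. It follows that $p(A)\ge e^{-m(A)}$ for all $A$. Using this for each $A'$ in \eqref{subh} gives the stronger bound.
\end{proof}

In particular, $a_1$ and $a_2$ are positive. When $d=4$ we have $h<0.21$, see \cite{Mon}. Projecting onto four coordinates shows that the same is true for $d>4$. Hence $G(z)\le G(e_1)<0.27$ for $z\ne0$, and Lemma \ref{avoid} gives $p(x|y|z|w)\ge e^{-1.62}>0.19$. Since $\Sigma_3\le2d-1$,
$$
\Sigma_4/\Sigma_3\ge0.19\,(2d-1)\ge1.33,
$$
which proves \eqref{goal}.

\subsection{$d=3$}

The only numerical input is Watson's \cite{Wat} value $h=0.3405\ldots$, which we use in the form $0.340<h<0.341$. Since $h(\cdot)$ is harmonic off 0,
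\beq
\sum_{z\sim y,\,z\ne x}h(z-x)=6h-1,\qquad
\sum_{w\sim z,\,w\ne y}h(w-x)=6h(z-x)-h .
\label{harm}
\eeq

\mn
{\bf Lower bound on $\Sigma_4$.} There are 25 paths, and 4 of them form squares. Each path has three pairs of sites that are one step apart along it, two pairs that are two steps apart, and one pair that is three steps apart. By \eqref{harm}, the average of $m$ over the 25 paths is
$$
\frac1{1-h}\Big(3h+\frac{2(6h-1)}5+\frac{6(6h-1)-5h}{25}\Big)=\frac{166h-16}{25(1-h)}<2.4648 .
$$
The prefactor in Lemma \ref{avoid} is $\frac34e^{1/3}$ when $j=3$. For a square $j=4$, and the prefactor times the weight is $\frac{35}{27}\cdot\frac23e^{1/2}=\frac{70}{81}e^{1/2}$. The average of the logarithms of these factors is
$$
\frac{21}{25}\Big(\frac13+\log\frac34\Big)+\frac4{25}\Big(\frac12+\log\frac{70}{81}\Big)>0.0949 .
$$
By the inequality of arithmetic and geometric means,
\beq
\Sigma_4\ge25\,e^{-2.37}>2.33 .
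\label{S4}
\eeq

\mn
{\bf Upper bound on $\Sigma_3$.} Let $h_2$ be the maximum of $h(z)$ over $\|z\|_1\ge2$. It is attained when $\|z\|_1=2$. Reflection in the plane $z_1-z_2=1$ exchanges $2e_1$ and $e_1+e_2$, and a walk from $2e_1$ must hit this plane before it reaches 0. So $h_2=h(e_1+e_2)$. The strong Markov property gives $h(2e_1)\ge h^2$, so by \eqref{harm},
$$
h_2\le(6h-1-h^2)/4<0.233 .
$$

Now run three walks until the first coalescence. The sum of $h(\cdot)$ over their three differences is a bounded martingale, and it tends to 0 if there is no coalescence. Suppose that the walks at neighbors $a$ and $b$ coalesce while the third is at $c$. The sum then becomes $1+2h(a-c)$ or $1+2h(b-c)$, with equal probability. Since $c$ is adjacent to at most one of $a$ and $b$, the mean of these two values is at most $1+h+h_2<1.574$. By optional stopping,
$$
2h+h(z-x)\le1.574\,\big(1-p(x|y|z)\big).
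$$
Summing over the five values of $z$ and using \eqref{harm},
$$
\Sigma_3\le5-\frac{16h-1}{1.574}<2.18 .
$$
Hence $\frac{25}{24}\Sigma_3<2.28$. Together with \eqref{S4} this gives \eqref{goal}, and completes the proof of Theorem \ref{shape}.

\begin{thebibliography}{99}

\bibitem{ASD} Agarwal, P., Simper, M., and Durrett, R. (2020) The $q$-voter model on the torus. arXiv:2006.04162.

\bibitem{AW} Aronson, D.G., and Weinberger, H.F. (1978) Multidimensional nonlinear diffusion arising in population genetics. {\it Adv. Math.} 30, 33--76.

\bibitem{BN} Bramson, M., and Neuhauser, C. (1997) Coexistence for a catalytic surface reaction model. {\it Ann. Appl. Probab.} 7, 565--614.

\bibitem{CTR} Considine, D., Takayasu, H., and Redner, S. (1990) Kinetic phase transitions and tricritical behaviour in an extended monomer-dimer model for heterogeneous catalysis. {\it J. Phys. A} 23, L1181.

\bibitem{CDP} Cox, J.T., Durrett, R., and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations. {\it Ast\'erisque} 349.

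\bibitem{CMP} Cox, J.T., Merle, M., and Perkins, E.A. (2010) Coexistence in a two-dimensional Lotka--Volterra model. {\it Electron. J. Probab.} 15, 1190--1266.

\bibitem{OP} Durrett, R. (1984) Oriented percolation in two dimensions. {\it Ann. Probab.} 12, 999--1040.

\bibitem{Wald} Durrett, R. (2009) Coexistence in stochastic spatial models. {\it Ann. Appl. Probab.} 19, 477--496.

\bibitem{DN} Durrett, R., and Neuhauser, C. (1994) Particle systems and reaction-diffusion equations. {\it Ann. Probab.} 22, 289--333.

\bibitem{DS} Durrett, R., and Swindle, G. (1994) Coexistence results for catalysts. {\it Probab. Theory Related Fields} 98, 489--515.

\bibitem{EM} Evans, J.W., and Miesch, M.S. (1991) Catalytic reaction kinetics near a first-order poisoning transition. {\it Surface Science} 245, 401--410.

\bibitem{GS} Grannan, E.R., and Swindle, G. (1990) Rigorous results on mathematical models of catalytic surfaces. {\it J. Stat. Phys.} 61, 1085--1103.

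\bibitem{HD} Huo, R., and Durrett, R. (2018) Latent voter model on locally tree-like random graphs. {\it Stochastic Process. Appl.} 128, 1590--1614.

\bibitem{Kra} Krapivsky, P.L. (1992) Kinetics of monomer-monomer surface catalytic reactions. {\it Phys. Rev. A} 45, 1067--1072.

\bibitem{Kur} Kurtz, T.G. (1973) A limit theorem for perturbed operator semigroups with applications to random evolutions. {\it J. Funct. Anal.} 12, 55--67.

\bibitem{Lig} Liggett, T.M. (1985) {\it Interacting Particle Systems.} Springer, New York.

\bibitem{Mon} Montroll, E.W. (1956) Random walks in multidimensional spaces, especially on periodic lattices. {\it J. Soc. Indust. Appl. Math.} 4, 241--260.

\bibitem{MT} Mueller, C., and Tribe, R. (1995) Stochastic p.d.e.'s arising from the long range contact and long range voter processes. {\it Probab. Theory Related Fields} 102, 519--545.

\bibitem{Wat} Watson, G.N. (1939) Three triple integrals. {\it Quart. J. Math.} 10, 266--276.

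\bibitem{ZGB} Ziff, R.M., Gulari, E., and Barshad, Y. (1986) Kinetic phase transitions in an irreversible surface-reaction model. {\it Phys. Rev. Lett.} 56, 2553--2556.

\end{thebibliography}

\end{document}
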